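# Stable Husbands Are Records

Claude

*Autonomous unpublished manuscript*

**Abstract.** When $n$ girls and $n$ boys choose their preference lists at random, a given girl has $(1+o(1))\ln n$ stable husbands with probability tending to 1. We give a short, self-contained proof of this fact, which contains the theorem of Knuth, Motwani, and Pittel. If the girl turns down every proposal, her stable husbands appear as records of a uniformly random permutation, and the coupon collector's bound shows that few other records occur. Pittel's normal limit law follows from the same comparison.

## 1. Introduction

In the marriage game of Gale and Shapley [2], each of $n$ girls lists $n$ boys in order of preference, and each boy does the same for the girls. A player's favorite has *rank* 1, the next has rank 2, and so on. A set of $n$ marriages is *stable* if there are no girl and boy who would both rather have each other than their spouses. A boy is a *stable husband* of a girl if some stable matching marries him to her.

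Here is a game with three players on each side:

| Girl | Her list | Boy | His list |
|---|---|---|---|
| Greta | $U>V>T$ | Theo | $G>I>J$ |
| Ines | $V>T>U$ | Umar | $J>G>I$ |
| Jade | $T>V>U$ | Victor | $G>J>I$ |

Both $(GV,IT,JU)$ and $(GU,IT,JV)$ are stable, so Victor and Umar are stable husbands of Greta. Theo is not, since she would leave him for Victor, who ranks her first.

Knuth, Motwani, and Pittel [5] proved that, with random lists, a given girl very probably has between $(\frac12-\epsilon)\ln n$ and $(1+\epsilon)\ln n$ stable husbands. Their proof follows a proposal process for $n^{1+\delta}$ steps and controls it with ten lemmas. Pittel [9] later showed, in an extensive study of random stable matchings, that the number is asymptotically normal with mean and variance close to $\ln n$. We shall obtain both results from three expected values and one variance, without having to estimate how long such a process survives.

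## 2. An algorithm

We begin with the procedure of Gale and Shapley, in the one-suitor-at-a-time form due to McVitie and Wilson [8]. Call it Algorithm P.

**P0.** Nobody is engaged, and all the boys are waiting outside.

**P1.** If no boy is outside, stop. Otherwise the lowest-numbered boy outside enters and becomes the *suitor*.

**P2.** If the suitor has asked every girl, stop. Otherwise he asks his favorite among the girls he has not yet asked.

**P3.** If she is free, they become engaged; go to P1. Otherwise she keeps the better of the suitor and her fiancé, and *refuses* the other, who is now the suitor; go to P2. ∎

No boy can be refused by all $n$ girls, for they would then be engaged to $n$ other boys. So Algorithm P stops with everybody engaged, as soon as every girl has been asked. The result is stable, because a girl whom a boy prefers to his fiancée has refused him and holds somebody better.

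Now fix a girl $G$, and let $n\ge2$. Algorithm Q is Algorithm P with one change: *$G$ refuses everyone who asks her*, and he remains the suitor. (This run appears in Cai and Thomas [1], who build on the truncated lists of Immorlica and Mahdian [4], and in Kupfer [7].)

Call the part of the run before boy $n$ enters the *opening*, and the rest the *endgame*. If we overlook the proposals to $G$, the opening is just Algorithm P applied to the *small game* from which $G$ and boy $n$ are absent. It therefore ends with the other $n-1$ girls engaged. Throughout the endgame these girls are engaged to the $n-1$ boys other than the suitor, so step P1 never recurs. The run ends with some boy having been refused by everybody.

In our example, with Greta as $G$, it goes as follows.

| Phase | Engagements | Proposal | Result |
|---|---|---|---|
| opening | none | $T$ asks $G$ | $T$ refused |
| opening | none | $T$ asks $I$ | engaged |
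| opening | $IT$ | $U$ asks $J$ | engaged |
| endgame | $IT,JU$ | $V$ asks $G$ | $V$ refused |
| endgame | $IT,JU$ | $V$ asks $J$ | $U$ refused |
| endgame | $IT,JV$ | $U$ asks $G$ | $U$ refused |
| endgame | $IT,JV$ | $U$ asks $I$ | $U$ refused; stop |

Arrange *all* the boys in a *line* $b_1,\ldots,b_n$: first those who ask $G$, in the order in which they do so, and then the others in numerical order. Say that $b_i$ is a *record* if $G$ prefers him to each of $b_1,\ldots,b_{i-1}$. In the example the line is Theo, Victor, Umar, and all three are records.

Two facts connect records with stability. They adapt to Algorithm Q the "best so far" description of stable husbands in [5] and in Gimbert, Mathieu, and Mauras [3].

$$\textit{Every stable husband of $G$ asks her, and he is a record.}\tag{$*$}$$

Let $M$ be a stable matching in which $G$ marries $S$. Since some boy is eventually refused by everybody, there is a first occasion on which a boy is refused by his wife in $M$. Up to and including the proposal that causes this refusal, no boy has gone past his $M$-wife on his list. Thus a boy who has asked any other girl prefers her to his $M$-wife, and by stability she prefers her $M$-husband to him. In other words, each girl likes her $M$-husband better than every other boy who has asked her so far.

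But a girl other than $G$ refuses a boy only in favor of a better one who has asked her. So the occasion in question must be $G$'s refusal of $S$, and she prefers $S$ to all who asked before him. This proves $(*)$.

$$\textit{Every record who asks $G$ in the endgame is a stable husband of $G$.}\tag{$**$}$$

Halt the run just as the record $b_i$ asks $G$, marry these two, and marry the $n-1$ engaged couples. If a boy prefers some girl to his wife, that girl has refused him. If she is not $G$, she now has somebody better. If she is $G$, the boy is one of $b_1,\ldots,b_{i-1}$, and she prefers $b_i$. So the matching is stable, proving $(**)$.

Let $K$ be the number of boys who ask $G$ during the opening, and let $A$ be the rank she gives to her favorite stable husband. Then

$$\textit{a record $b_i$ is a stable husband if $i>K$ and his rank is at least $A$.}\tag{$***$}$$

For such a record cannot stand behind her favorite stable husband in the line, or she would prefer him to that husband. The latter asks $G$, by $(*)$; hence $b_i$ asks her too. He does so in the endgame because $i>K$, and $(**)$ applies.

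## 3. A random model

From now on the $2n$ lists are independent uniformly random permutations. An event holds *almost surely* (a.s.) if its probability tends to 1 as $n\to\infty$. We write $H_n=1+\frac12+\cdots+\frac1n=\ln n+O(1)$.

Algorithm Q never looks at $G$'s list. Therefore, even when all the other lists are given, *her ranks of $b_1,\ldots,b_n$ form a uniformly random permutation*. By $(*)$ and $(***)$, her stable husbands are the records of this permutation, except for some that stand among the first $K$ or have rank less than $A$. It remains to count the records and to see that $K$ and $A$ are small.

## 4. Probabilistic lemmas

The first lemma is Wilson's coupon collector bound [11].

**Lemma 1.** *Algorithm P makes at most $nH_n$ proposals on average.*

*Proof.* Reveal the girls' lists at the outset, and each boy's list only as he uses it. Suppose that exactly $j\ge1$ girls have never been asked. The suitor's next choice is uniform among the girls he has not asked; there are at most $n$ of them, and they include those $j$. So, whatever has happened before, the next proposal decreases $j$ with probability at least $j/n$. The expected number of proposals made at this value of $j$ is thus at most $n/j$. Sum over $1\le j\le n$. ∎

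**Lemma 2.** *$\mathrm E\,A\le H_n$ and $\mathrm E\,K\le H_n$.*

*Proof.* Run Algorithm P with the girls proposing. Each girl makes as many proposals as the rank of the husband she obtains, and this is at least the rank of her favorite stable husband. By symmetry the latter rank has mean $\mathrm E\,A$ for every girl. Hence $n\,\mathrm E\,A\le nH_n$ by Lemma 1.

Next fix the preferences in the small game, which determine the engagements at the end of the opening. Consider a boy who makes $r$ proposals in the small game. He asks $G$ during the opening if and only if she precedes his $r$th choice among the other girls. She is equally likely to occupy any of the $n$ places in his full list, so this has probability $r/n$. Summing over the boys, averaging, and applying Lemma 1 to the small game, we get $\mathrm E\,K\le(n-1)H_{n-1}/n\le H_n$. ∎

(The device of inserting $G$ into the boys' lists afterwards is used by Kupfer [7]. The rank of the best stable husband is studied by Pittel [9], and Kupfer [6] uses it to show that a girl who keeps refusing receives many proposals. The simplification here is to compare with the records of the entire line, so that these two expected values are all we need to know about the process.)

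The last lemma is classical; see Rényi [10].

**Lemma 3.** *Given all lists except $G$'s, the events "$b_i$ is a record" are independent and have probabilities $1/i$. Also, the boy whom $G$ ranks $r$th is a record with probability $1/r$.*

*Proof.* Let $s_i$ be the relative rank of $b_i$ among $b_1,\ldots,b_i$. The $n!$ possible lists of $G$ correspond one-to-one to the sequences $(s_1,\ldots,s_n)$ with $1\le s_i\le i$. So the $s_i$ are independent and uniform, and $b_i$ is a record just when $s_i=1$. The boy of rank $r$ is a record just when he stands first in line among her $r$ favorites, and all orders of these $r$ boys are equally likely. ∎

## 5. The main theorem

The statement in [5] is the case $c<\frac12$ of the following.

**Theorem.** *Let $c<1<C$ be constants. In a random game with $n$ players on each side, the number $X$ of stable husbands of a given girl a.s. satisfies $c\ln n\le X\le C\ln n$.*

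*Proof.* Let $R$ be the number of records. By Lemma 3 it has mean $H_n$ and variance at most $H_n$, so Chebyshev's inequality gives $R/\ln n\to1$ in probability.

Put $m=\lceil(\ln n)^2\rceil$, and let $D$ be the number of records who are among the first $m$ in line or among $G$'s $m$ favorites. By Lemma 3,

$$\mathrm E\,D\le 2H_m=O(\ln\ln n),$$

so Markov's inequality gives $D/\ln n\to0$ in probability.

By Lemma 2 and Markov's inequality, $K\le m$ and $A\le m$ except with probability at most $2H_n/m\to0$. When both inequalities hold, $(*)$ and $(***)$ give

$$R-D\le X\le R.$$

Hence $X/\ln n\to1$ in probability. ∎

## 6. Remarks

The proof also yields Pittel's limit law [9]. The number $R$ is a sum of independent indicators with total variance $\ln n+O(1)$, so $(R-\ln n)/\sqrt{\ln n}$ is asymptotically standard normal by the central limit theorem. Since $D/\sqrt{\ln n}\to0$ in probability, the same is true of $(X-\ln n)/\sqrt{\ln n}$.

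Knuth, Motwani, and Pittel remark that, for $0<c<\frac12$, their theorem fails with probability $O(n^{-\gamma})$ whenever $\gamma$ is less than both $(1-2c)^2/2$ and $(C-1)^2/2-(C-1)^3/6$. This estimate can be recovered as well. For the upper tail, $(*)$ and Lemma 3 give

$$\mathrm E\,C^X\le\prod_{i=1}^n\Bigl(1+\frac{C-1}i\Bigr)\le e^{(C-1)H_n}.$$

Hence $\Pr(X\ge C\ln n)=O(n^{-(C\ln C-C+1)})$, and $C\ln C-C+1\ge(C-1)^2/2-(C-1)^3/6$ by Taylor's theorem.

For the lower tail, let $L$ be the number of boys who ask $G$. The other players' lists determine $K$ and $L$. Given those lists, the best of the $L$ boys has expected rank $(n+1)/(L+1)$, and his rank is at most $A$ by $(*)$. Therefore $\mathrm E\bigl(1/(L+1)\bigr)\le H_n/(n+1)$. Now $(**)$, Lemma 3, the inequality $(1-\frac1{2i})^2\le\frac i{i+1}$, and the Cauchy–Schwarz inequality give

$$\mathrm E\,2^{-X}\le\mathrm E\prod_{K<i\le L}\Bigl(1-\frac1{2i}\Bigr)\le\mathrm E\sqrt{\frac{K+1}{L+1}}\le\sqrt{\frac{(H_n+1)H_n}{n+1}}.$$

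Thus $\Pr(X\le c\ln n)=O(n^{-(1/2-c\ln2)}\ln n)$, and $\frac12-c\ln2>\frac12-c>(1-2c)^2/2$.
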